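\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\tit}[1]{\emph{\textbf{#1.\ }}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Serre}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HMF}{\operatorname{HMF}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ep}{\varepsilon}

\title{Invertible polynomials and incidence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the category of maximally graded matrix factorizations of an invertible polynomial is the derived category of an explicit finite poset, provided that no loop of even length contains the exponent $2$. For the corresponding Weights, this solves the algebraic form of a problem of Chapoton.
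\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns a problem of Chapoton~\cite{Ch} on derived categories of finite posets. Let $f$ be a polynomial with an isolated critical point, quasi-homogeneous of degree $D$ in variables of degrees $d_1,\dots,d_n$. The datum $(d_1,\dots,d_n;D)$ is called the \emph{Weight} of $f$. It determines two integers
\[
\mu=\prod_i\frac{D-d_i}{d_i}\qquad\text{and}\qquad C=\sum_i(D-2d_i).
\]
The first is the Milnor number of $f$. The Serre functor $\Serre$ of the Fukaya--Seidel category of $f$ is expected to satisfy $\Serre^D\simeq[C]$. Many product formulas of combinatorics have the shape of $\mu$, and Chapoton asks in such a case for a partial order on $\mu$ elements whose derived category is the category of the singularity. The main evidence comes from lattices that were already known for other reasons: Tamari lattices~\cite{Ro,TF}, Cambrian lattices~\cite{Kl}, and lattices of order ideals of a product of two chains~\cite{Go}. The difficulty in general is to find the order, since the natural candidates often fail.

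The category of the singularity has an algebraic model when $f$ is the Berglund--H\"ubsch transpose~\cite{BH} of an \emph{invertible} polynomial $w$. Such a polynomial is a sum, in disjoint sets of variables, of \emph{chains} and \emph{loops}
\[
x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n},\qquad
x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1,
\]
with all $a_i\geq2$. The model is the category $\HMF(w)$ of matrix factorizations of $w$, graded by the largest possible group. Homological mirror symmetry predicts that it is the Fukaya--Seidel category of $f$. This is a theorem, for example, for sums of powers~\cite{FU} and in two variables~\cite{HS}.

Suppose that the exponents in the loops of even length are at least $3$. We construct a finite subposet $P_w$ of $\Z^{2n}$, defined by conditions on neighbouring coordinates, and we prove that there is an equivalence
\[
D^b(kP_w)\simeq\HMF(w).
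\]
The poset $P_w$ has $\mu$ elements, and its Serre functor satisfies $\Serre^D\simeq[C]$. The result covers all chains and all loops of odd length, in any number of variables. It does not cover even loops containing the exponent $2$, nor Weights that come from no invertible polynomial. We neither prove nor use mirror symmetry, so the statement for Fukaya--Seidel categories follows only where mirror symmetry is known.

The closest earlier results concern exceptional collections. Favero, Kaplan and Kelly~\cite{FKK} proved that $\HMF(w)$ always has a full exceptional collection, the case of chains being treated in~\cite{AT}. The existence of a tilting object is a conjecture stated by Lekili and Ueda~\cite{LU}. It was proved in two variables by Habermann and Smith~\cite{HS}, in three variables by Kravets~\cite{Kr}, and for chains by Hirano and Ouchi~\cite{HO}. For sums of powers the endomorphism algebra is that of a product of totally ordered sets~\cite{FU}, but in general these constructions give quivers with relations rather than posets. Our theorem provides in particular tilting objects for loops of every length. The objects we use are variants of Koszul factorizations~\cite{Ei}. Their definition by integer parts borrows a device from Bondal's description of line bundles on toric varieties~\cite{Bo2}.

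In the first section we fix the notation and recall the standard facts that we need. In the second, we attach a matrix factorization to every sequence of chords, the $i$-th chord lying in a polygon with $2a_i$ vertices. We show that certain squares of these factorizations are bicartesian, and we define $P_w$. The third section computes the morphisms between the factorizations indexed by $P_w$, by means of an acyclicity criterion that is checked fibre by fibre. In the last section, the bicartesian squares are used to prove that these factorizations generate the category.

\section{Background on invertible polynomials and their matrix factorizations}

\noindent\emph{Throughout, $k$ is a field of characteristic zero.}

\begin{paragr}\tit{Invertible polynomials}\label{inv}
Let $w\in S=k[x_1,\dots,x_n]$ be a sum of chains and loops in disjoint variables, with exponents $a_i\geq2$ (see~\cite{KS} for the classification behind this definition). The summands are the \emph{atoms} of $w$. A chain has length at least $1$ and a loop has length at least $2$. We call the indices \emph{positions}, and write $i-1$ and $i+1$ for the predecessor and the successor of $i$ in its atom. In a loop they are taken cyclically. In a chain the first position has no predecessor and the last has no successor. Thus
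\[
w=\sum_i x^{m_i},\qquad m_i=a_ie_i+e_{i+1}\in\Z^n,
\]
where $(e_i)$ is the standard basis and a term with a nonexistent index is omitted. The vectors $m_i$ are linearly independent. We shall use the hypothesis
\begin{itemize}
\item[(H)] every exponent in a loop of even length is at least $3$.
\end{itemize}
\end{paragr}

\begin{paragr}\tit{The Weight of the transpose}\label{weight}
The transpose of $w$ is $\sum_ix_{i-1}x_i^{a_i}$. Its Weight $(d_1,\dots,d_n;D)$ is given by the equations $a_id_i+d_{i-1}=D$, that is,
\begin{equation}\label{eqweight}
\sum_id_im_i=D\,(e_1+\dots+e_n).
\end{equation}
Its Milnor number $\mu$ is the product of the Milnor numbers for the atoms. One has $\mu=a_1\cdots a_n$ for a loop, and $\mu=\sum_{j=0}^n(-1)^{n-j}a_1\cdots a_j$ for a chain.
\end{paragr}

\begin{paragr}\tit{Graded factorizations}\label{mf}
Let $L$ be the quotient of $\Z^n$ by the differences $m_i-m_j$, and let $\cc\in L$ be the common class of the $m_i$. The ring $S$ is graded by $L$, and $w$ has degree $\cc$. The group $L/\Z\cc$ is finite. Since $e_{i+1}=\cc-a_ie_i$ in $L$, it is generated by the degrees of the first variables of the atoms.

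A \emph{factorization} is a sequence of finitely generated graded $S$-modules $X^d$, $d\in\Z$, with maps $\partial:X^d\to X^{d+1}$ of degree zero, which is periodic in the sense that $X^{d+2}=X^d(\cc)$ compatibly with $\partial$, and satisfies $\partial^2=w$. It is a \emph{matrix factorization} if the $X^d$ are free. The periodic maps of $L$-degree zero between two factorizations form a complex $\Hom^\bullet(X,Y)$. The homotopy category of matrix factorizations is denoted $\HMF(w)$. It is triangulated, and $[2]=(\cc)$.
\end{paragr}

\begin{paragr}\tit{Standard facts}\label{facts}
We use the following results.
\begin{itemize}
\item[a)] Every matrix factorization is the direct sum of a contractible one and one whose differential vanishes modulo $(x_1,\dots,x_n)$~\cite{Ei}. Hence $N$ is zero in $\HMF(w)$ if $\Hom^\bullet(N,k(l))$ is acyclic for all $l\in L$, where $k$ is viewed as a factorization with zero differential.
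\item[b)] Since $w$ has an isolated critical point, $\bigoplus_d\Hom(X,Y[d])$ is finite dimensional for all $X,Y$ in $\HMF(w)$, and $(-e_1-\dots-e_n)[n]$ is a Serre functor (see~\cite{FK}).
\item[c)] In a triangulated category with this finiteness property, an exceptional collection is full if its left orthogonal is zero. If the category is the homotopy category of a pretriangulated dg category, a full strong exceptional collection identifies it with the bounded derived category of finite dimensional right modules over the endomorphism algebra of the collection~\cite{Bo1,Ke}.
\end{itemize}
For a finite poset $P$, we write $D^b(kP)$ for the bounded derived category of contravariant functors from $P$ to finite dimensional vector spaces.
\end{paragr}

\section{Elementary theory of chord factorizations}

\begin{paragr}\tit{Chords and words}
A \emph{chord} at position $i$ is a pair of integers $(p,q)$ with $p\leq q\leq p+2a_i$. Its \emph{length} is $|(p,q)|=q-p$. It is \emph{even} if $p$ and $q$ are both even, and \emph{odd} if they are both odd. In these two cases it is \emph{pure}, and otherwise it is \emph{mixed}. A \emph{word} $\sigma$ is a choice of a chord $\sigma_i=(p_i,q_i)$ at each position. Words are ordered componentwise, as elements of $\Z^{2n}$. When the position is clear, we drop the index $i$.
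\end{paragr}

\begin{paragr}\tit{The factorization of a word}\label{defE}
Given a word $\sigma$, define $\psi_i:\Z\to\Z$ and $\varphi:\Z^n\to\Z^n$ by
\[
\psi_i(2l)=p_i+2a_il,\qquad\psi_i(2l+1)=q_i+2a_il,\qquad
\varphi_i(u)=\Bigl\lfloor\frac{u_{i-1}+\psi_i(u_i)}2\Bigr\rfloor,
\]
with $u_{i-1}=0$ if $i$ has no predecessor. These maps are order preserving, and $\varphi(u+2e_i)=\varphi(u)+m_i$. Put
\[
E_\sigma^d=\bigoplus_{u_1+\dots+u_n=d}S(\varphi(u)),
\]
where $u$ is taken modulo the vectors $2e_i-2e_j$. Let $\partial=\sum_i\partial_i$, where $\partial_i$ maps the summand $u$ to the summand $u+e_i$ by
\[
(-1)^{u_1+\dots+u_{i-1}}\,x^{\varphi(u+e_i)-\varphi(u)}.
\]
(The sign refers to the usual order of $1,\dots,n$.) The $\partial_i$ anticommute and $\partial_i^2=x^{m_i}$, so $E_\sigma$ is a matrix factorization of $w$.

If $\sigma\leq\tau$, and $\varphi'$ is the map attached to $\tau$, then $\varphi\leq\varphi'$. The monomials $x^{\varphi'(u)-\varphi(u)}$ define a closed morphism $E_\sigma\to E_\tau$, which we call \emph{canonical}. This makes $\sigma\mapsto E_\sigma$ a functor.
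\end{paragr}

\begin{paragr}\tit{Steps}
A \emph{step} at position $i$ goes from a chord to another by raising one end from $\alpha$ to $\alpha+1$. It is a \emph{left} step, labelled $P_\alpha$, if this end is $p$. It is a \emph{right} step, labelled $Q_\alpha$, if this end is $q$. The step is \emph{even} or \emph{odd} according to the parity of $\alpha$.
\end{paragr}

\begin{prop}\label{squares}
Consider a square of words spanned by one of the following pairs:
\begin{itemize}
\item[i)] a left step and a right step at the same position;
\item[ii)] a left step at $i-1$ and an even step at $i$;
\item[iii)] a right step at $i-1$ and an odd step at $i$.
\end{itemize}
Then its image under $E$ is bicartesian: the associated three-term sequence of factorizations is short exact.
\end{prop}

\begin{proof}
It suffices to see that, for each $u$, one of the two steps induces the identity on the summand $u$. A left step at a position $j$ does so when $u_j$ is odd, and a right step does so when $u_j$ is even. A step from $\alpha$ to $\alpha+1$ at $i$ also does so when $u_{i-1}+\alpha$ is even. These observations cover the three cases.
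\end{proof}

\begin{prop}\label{degenerate}
The factorization $E_\sigma$ is contractible in each of the following cases:
\begin{itemize}
\item[i)] some $\sigma_i$ has length $0$, and $\sigma_{i+1}$ is even or does not exist;
\item[ii)] some $\sigma_i$ has length $2a_i$, and $\sigma_{i+1}$ is odd or does not exist.
\end{itemize}
\end{prop}

\begin{proof}
One has $\varphi(u+e_i)=\varphi(u)$ for $u_i$ even in the first case, and for $u_i$ odd in the second. The corresponding components of $\partial_i$ are invertible. Their inverses, extended by zero, form a map $\eta$ with $\eta\partial_i+\partial_i\eta=1$, which anticommutes with $\partial_j$ for $j\neq i$.
\end{proof}

\begin{paragr}\tit{The grid}\label{grid}
If $i$ has a predecessor, we put
\[
G_i=\{(p,q):3-2a_i\leq p\leq0,\ q\in\{1,2\}\},\qquad\flat=(0,1),\qquad\sharp=(3-2a_i,2),
\]
\[
G_i^+=\{(p,q)\in G_i:q=2\}\cup\{\flat\},\qquad
G_i^-=\{(p,q)\in G_i:q=1\}\cup\{\sharp\}.
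\]
Each of $G_i^+$ and $G_i^-$ contains exactly one chord of each length $1,\dots,2a_i-1$. The pure chords of $G_i^+$ are even, and those of $G_i^-$ are odd. If $i$ has no predecessor, $G_i$ is the set of even chords $(p,2)$ with $4-2a_i\leq p\leq0$. A \emph{grid word} is an element of $\prod_iG_i$.

Put $s_i=2$, except at every second position of a loop of even length, where we put $s_i=2a_i-2$. A chord of $G_i$ is \emph{special} if its length is $s_i$. Its \emph{sign} is $+$ if $p\geq2-s_i$, and $-$ if $p\leq1-s_i$. Chords shorter than $s_i$ have sign $+$, and chords longer than $s_i$ have sign $-$. The special chords $(2-s_i,2)$ and $(1-s_i,1)$ have signs $+$ and $-$ respectively.
\end{paragr}

\begin{paragr}\tit{The poset of an invertible polynomial}\label{defP}
A grid word $\sigma$ is \emph{admissible} if, for every position $i$ that has a predecessor:
\begin{itemize}
\item[A1] $\sigma_i\in G_i^{\epsilon}$, where $\epsilon$ is the sign of $\sigma_{i-1}$;
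\item[A2] if $\sigma_i$ is mixed, then $\sigma_{i-1}$ is special.
\end{itemize}
In an admissible word we therefore have
\begin{equation}\label{parity}
|\sigma_{i-1}|<s_{i-1}\ \Rightarrow\ \sigma_i\text{ is even},\qquad
|\sigma_{i-1}|>s_{i-1}\ \Rightarrow\ \sigma_i\text{ is odd}.
\end{equation}
A loop has exactly two admissible words all of whose chords are special, namely $\sigma^+=((2-s_i,2))_i$ and $\sigma^-=((1-s_i,1))_i$.

For a chain or a loop of odd length, $P_w$ is the poset of admissible words. For a loop of even length, it is the poset of admissible words other than $\sigma^+$ and $\sigma^-$. In general, $P_w$ is the product of the posets of the atoms.
\end{paragr}

\begin{prop}\label{count}
The poset $P_w$ has $\mu$ elements.
\end{prop}

\begin{proof}
We may assume that $w$ is an atom. There are $2a_i-1$ choices for $\sigma_i$ after a special chord, and $a_i-1$ choices otherwise. In both cases exactly one choice is special.

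For a chain, let $N_i$ be the number of admissible initial segments of length $i$, with $N_0=1$ and $N_{-1}=0$. Then $N_i=(a_i-1)N_{i-1}+a_iN_{i-2}$. Hence $N_i+N_{i-1}=a_1\cdots a_i$, and $N_n=\mu$.

For a loop, the number of sequences of lengths allowed by A2 is the trace of the product of the matrices
$\left(\begin{smallmatrix}a_i-2&1\\2a_i-2&1\end{smallmatrix}\right)$.
They have a common eigenvector $(1,2)$, with eigenvalues $a_i$, and their determinants are $-a_i$. The trace is thus $a_1\cdots a_n+(-1)^n$. By A1, each such sequence comes from a unique admissible word, except $(s_1,\dots,s_n)$, which comes from two. The result follows for both parities of $n$.
\end{proof}

\begin{ex}
For $w=x^a$, the poset is totally ordered, with $a-1$ elements. For $w=x_1^3x_2+x_2^3$, of type $E_7$, its Hasse diagram consists of a pentagon and a square with a common edge. For $w=x_1^2x_2+x_2^2x_3+x_3^2x_1$, it is the Boolean lattice with eight elements.
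\end{ex}

\section{Morphisms between chord factorizations}

\noindent\emph{From here on we assume hypothesis \textup{(H)}.}

\begin{paragr}\tit{The poset $\Gamma$}\label{Gamma}
Let $\Gamma=\Z^2/\Z(2,2)$. The \emph{degree} of $(u,u')\in\Gamma$ is $u'-u$. There are two elements of each degree, distinguished by the parity of $u$. We name those of degrees $0$ and $-1$:
\[
\ep_0=(0,0),\quad\ep_1=(1,1),\qquad\nu_0=(0,-1),\quad\nu_1=(1,0),
\]
the subscripts being read modulo $2$. We order $\Gamma$ by setting $\gamma<\gamma'$ when $\deg\gamma<\deg\gamma'$. The elements covering $(u,u')$ are $(u,u'+1)$ and $(u-1,u')$. We write $\up g=\{\gamma:\gamma\geq g\}$.

Let $k[\Gamma]$ be the complex with basis $\Gamma$ and differential
\[
(u,u')\longmapsto(u,u'+1)-(-1)^{u'-u}(u-1,u').
\]
The differential has rank one in each degree and kills no basis vector. Consequently the subcomplex spanned by $\up g$ is acyclic for every $g$. The subcomplex spanned by the set $\Gamma_{\geq0}$ of elements of nonnegative degree has cohomology $k$, in degree~$0$.
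\end{paragr}

\begin{paragr}\tit{An acyclicity criterion}\label{crit}
A subset $X$ of $\Gamma^n$ which is a difference of two up-sets spans a subquotient $k[X]$ of the complex $k[\Gamma]^{\otimes n}$. We call $X$ \emph{acyclic} if $k[X]$ is acyclic. A \emph{fibre} of $X$ in direction $i$ is the subset of $\Gamma$ obtained by fixing all the other coordinates.

Suppose that the degrees of the coordinates are bounded below on $X$, and that, for some $i$, every nonempty fibre in direction $i$ has the form $\up g$. Then $X$ is acyclic. Indeed, the sum of the degrees of the other coordinates defines a filtration of $k[X]$ which is finite in each degree. Its graded pieces are sums of shifts of the complexes of the fibres.
\end{paragr}

\begin{paragr}\tit{The complex of morphisms}\label{homcx}
Let $\sigma$ and $\tau$ be two words. We use primes for the data attached to $\tau$, so that $\tau_i=(p_i',q_i')$. For $\gamma=(u,u')\in\Gamma$, put
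\[
r_i(\gamma)=\psi_i'(u')-\psi_i(u),\qquad\alpha_i(\gamma)=\psi_i(u)\bmod2.
\]
The function $r_i$ is order preserving.

Since the $m_i$ are linearly independent, the complex $\Hom^\bullet(E_\sigma,E_\tau)$ has a basis of monomials $x^{\varphi'(u')-\varphi(u)}$, indexed by the pairs $(u,u')\in\Z^n\times\Z^n$ with $\varphi(u)\leq\varphi'(u')$, modulo simultaneous translation by $2\Z^n$. Writing $\gamma_i=(u_i,u_i')$, these pairs form the up-set $U\subset\Gamma^n$ defined by the conditions
\[
(\mathrm C_i)\qquad
\begin{aligned}
&\deg\gamma_{i-1}+r_i(\gamma_i)\geq0,\quad\text{or}\\
&\deg\gamma_{i-1}+r_i(\gamma_i)=-1\ \text{ and }\ u_{i-1}+\alpha_i(\gamma_i)\text{ is odd}.
\end{aligned}
\]
Here $\gamma_{i-1}=\ep_0$ if $i$ has no predecessor. For fixed $\gamma_i$, condition $(\mathrm C_i)$ says that $\gamma_{i-1}\in\up g$, for a certain $g$ of degree $-1-r_i(\gamma_i)$.

The differential raises one $u_i'$ or lowers one $u_i$. The signs in~\ref{defE} are those of a tensor product, so after changing the signs of basis vectors we have
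\[
\Hom^\bullet(E_\sigma,E_\tau)\simeq k[U].
\]
In particular, this complex is the tensor product of the corresponding complexes for the atoms.
\end{paragr}

\noindent\emph{Until Theorem~\ref{homs}, $w$ is an atom and $\sigma,\tau$ belong to $P_w$.}

\begin{lemma}\label{reduce}
Let $V$ be the set of $\gamma\in U$ such that $r_i(\gamma_i)\geq-1$ for all $i$. The inclusion $k[V]\to k[U]$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
At a given position, $r$ takes the values $p'-q$ and $q'-p-2a$ in degree $-1$, the values $p'-p$ and $q'-q$ in degree $0$, and the values $q'-p$ and $p'-q+2a$ in degree $1$. It increases by $2a$ when $u'$ increases by $2$. The bounds defining the grid therefore give
\begin{equation}\label{bounds}
\begin{gathered}
r(\gamma)\geq\deg\gamma\ \text{ if }\deg\gamma\geq1,\qquad
r(\gamma)\leq-1\ \text{ if }\deg\gamma=-1,\\
r(\gamma)\leq\deg\gamma-1\ \text{ if }\deg\gamma\leq-2.
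\end{gathered}
\end{equation}
Let $U_b$ be the set of $\gamma\in U$ with all $r_i(\gamma_i)\geq b$. As $U$ is the union of the $U_b$, it suffices to show that $U_b\setminus U_{b+1}$ is acyclic for $b\leq-2$. On $U_b$, all coordinates have degree at least $b+1$.

Filter $U_b\setminus U_{b+1}$ by the first index $i$ such that $r_i(\gamma_i)=b$. By $(\mathrm C_i)$, this position has a predecessor, and $\gamma_{i-1}\in\up g$ with $\deg g=-1-b\geq1$. Every element of $\up g$ has $r_{i-1}\geq-1-b>b$, and hence satisfies $(\mathrm C_{i-1})$. The nonempty fibres in direction $i-1$ are thus of the form $\up g$, and~\ref{crit} applies.
\end{proof}

\begin{paragr}\tit{Critical elements and reversed positions}\label{critical}
We call $\gamma\in\Gamma$ \emph{critical at $i$} if $r_i(\gamma)=-1$. On $V$ all coordinates have degree at least $-1$, and those of degree $-1$ are critical. With $\alpha=\alpha_i(\gamma_i)$, condition $(\mathrm C_i)$ is void if $r_i(\gamma_i)\geq1$, and otherwise reads
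\[
\gamma_{i-1}\neq\nu_\alpha\ \text{ if }r_i(\gamma_i)=0,\qquad
\gamma_{i-1}\geq\ep_{\alpha+1}\ \text{ if }r_i(\gamma_i)=-1.
\]
We call the position $i$ \emph{reversed} if $p_i'<p_i$ and $q_i'<q_i$. The first position of a chain is not reversed and has no critical element, since both chords there are even, with $q=2$. We shall need three observations.

\begin{itemize}
\item[a)] If $\nu_1$ is critical at $i$, then $q_i=1$ and $p_i'=0$, so $\tau_i$ has sign $+$. If $\nu_0$ is critical at $i$, then $p_i=3-2a_i$, so $\sigma_i$ has sign $-$. In both cases $\alpha_i$ is odd.
\item[b)] If some element is critical at $i+1$ with $\alpha_{i+1}$ even, then $\sigma_{i+1}$ has an even end and $\tau_{i+1}$ has an odd end. So $|\sigma_i|\leq s_i\leq|\tau_i|$, by~\eqref{parity}. If $\alpha_{i+1}$ is odd, then likewise $|\sigma_i|\geq s_i\geq|\tau_i|$.
\item[c)] If $i$ is reversed, then $\sigma_i\notin G_i^-$ and $\tau_i\notin G_i^+$. So $\sigma_{i-1}$ has sign $+$ and $\tau_{i-1}$ has sign $-$, and in particular $p_{i-1}'<p_{i-1}$. By (a), neither $\nu_0$ nor $\nu_1$ is critical at $i-1$. If $r_{i-1}(\ep_0)\geq-1$, then $\ep_0$ is critical at $i-1$, with $p_{i-1}=2-s_{i-1}$, $p_{i-1}'=1-s_{i-1}$ and $\alpha_{i-1}$ even.
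\end{itemize}
\end{paragr}

\begin{lemma}\label{key}
Suppose that one of the following holds at position $i$:
\begin{itemize}
\item[i)] $g=\ep_1$ and $|\sigma_i|\leq s_i\leq|\tau_i|$;
\item[ii)] $g=\ep_0$ and $|\sigma_i|\geq s_i\geq|\tau_i|$;
\item[iii)] $g=\ep_1$, $p_i'<p_i$ and $q_i'\geq q_i$;
\item[iv)] $g=\ep_0$, $p_i'\geq p_i$ and $q_i'<q_i$.
\end{itemize}
If $i$ has a predecessor, let $\gamma_{i-1}$ satisfy $r_{i-1}(\gamma_{i-1})\geq-1$. Then every $\gamma_i\geq g$ satisfies $r_i(\gamma_i)\geq-1$ and $(\mathrm C_i)$, unless $i$ is reversed and $\gamma_{i-1}=\ep_0$.
\end{lemma}

\begin{proof}
It suffices to treat $\gamma_i=g$. In all cases $r(g)\geq-1$; in case (ii) this follows from $p'-p\geq q'-q$. There is nothing to prove if $r(g)\geq1$.

Suppose $r(g)=-1$. In case (i) we have $q=2$ and $q'=1$, hence $p'<p$. In case (ii) we have $q=2$, $q'=1$, and both lengths equal $s$, so that $p=2-s$. In both cases $i$ is reversed and $\alpha_i(g)$ is even, so $(\mathrm C_i)$ reads $\gamma_{i-1}\geq\ep_1$. By~\ref{critical}(c), this can fail only for $\gamma_{i-1}=\ep_0$.

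Suppose $r(g)=0$, and let $\alpha$ be the common end of the two chords. We must exclude $\gamma_{i-1}=\nu_\alpha$. By~\ref{critical}(a) and A1, it is enough to show that $\tau_i\notin G_i^+$ if $\alpha$ is odd, and that $\sigma_i\notin G_i^-$ if $\alpha$ is even. In other words, we need
\[
q'=1,\ p'\neq0\ \text{ if $\alpha$ is odd},\qquad q=2,\ p\neq3-2a\ \text{ if $\alpha$ is even}.
\]
In cases (i) and (iii) we have $\alpha=q=q'$. The conditions on $p$ and $p'$ follow from $2\leq s\leq2a-2$ in case (i), and from $p'<p$ in case (iii). In cases (ii) and (iv) we have $\alpha=p=p'$, and these conditions hold by parity. The conditions on $q$ and $q'$ are then clear in case (iv). In case (ii) they follow from $q'\leq\alpha+s\leq q$, since $s$ is even.
\end{proof}

\begin{lemma}\label{noresonance}
Let $w$ be a loop of even length. It is impossible that all the positions of one parity are reversed while $\ep_0$ is critical at all the others.
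\end{lemma}

\begin{proof}
Suppose that this happens. By~\ref{critical}(c) we have $(p,p')=(2-s,1-s)$ at the positions of the second kind. By~\ref{critical}(b) we then have $|\sigma_i|\leq s_i\leq|\tau_i|$ at the positions $i$ of the first kind, where also $q_i=2$ and $q_i'=1$.

Assume that $s_i=2$ at these positions. Then $\sigma_i=(0,2)$. The chord $\sigma_{i+1}$ lies in $G_{i+1}^+$, and $p_{i+1}=4-2a_{i+1}\neq0$ by (H), so $q_{i+1}=2$. Thus $\sigma=\sigma^+$.

Assume instead that $s_i=2a_i-2$. Then $\tau_i=(1-s_i,1)$. The chord $\tau_{i+1}$ lies in $G_{i+1}^-$, and $p_{i+1}'=-1\neq3-2a_{i+1}$ by (H), so $q_{i+1}'=1$. Thus $\tau=\sigma^-$. Neither $\sigma^+$ nor $\sigma^-$ belongs to $P_w$.
\end{proof}

\begin{thm}\label{homs}
Let $w$ be an invertible polynomial satisfying \textup{(H)}, and let $\sigma,\tau\in P_w$. If $\sigma\leq\tau$, the cohomology of $\Hom^\bullet(E_\sigma,E_\tau)$ is one dimensional, spanned by the canonical morphism. Otherwise it is zero.
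\end{thm}

\begin{proof}
By~\ref{homcx} and Lemma~\ref{reduce}, we may assume that $w$ is an atom and compute the cohomology of $k[V]$. There are three cases.

\smallskip\noindent\textbf{First case: $\sigma\leq\tau$.}
The critical elements have degree $-1$, and $V$ contains $\Gamma_{\geq0}^n$. Filter the complement by the first index $i$ such that $\gamma_i$ is critical. By~\ref{critical}(a), condition $(\mathrm C_i)$ reads $\gamma_{i-1}\geq\ep_0$. No position is reversed, so~\ref{critical}(b) and Lemma~\ref{key}(ii) show that the nonempty fibres in direction $i-1$ equal $\up\ep_0$. The complement is therefore acyclic. The complex $k[\Gamma_{\geq0}^n]$ vanishes in negative degrees and has cohomology $k$ in degree $0$. The canonical morphism is a nonzero cocycle in it.

\smallskip\noindent\textbf{Second case: at some position $j$, exactly one of $p_j'<p_j$ and $q_j'<q_j$ holds.}
Put $g=\ep_1$ if the first inequality holds, and $g=\ep_0$ if the second holds. Then $|\sigma_j|<|\tau_j|$ or $|\sigma_j|>|\tau_j|$ respectively, and $\up g$ is the set where $r_j\geq0$.

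Consider first the part of $V$ where $\gamma_j\geq g$. Every element of $\up g$ satisfies $(\mathrm C_j)$, by Lemma~\ref{key}(iii) and (iv). It also satisfies $(\mathrm C_{j+1})$: this is clear if $\gamma_{j+1}$ is not critical, and otherwise~\ref{critical}(b) shows that the condition is $\gamma_j\geq g$. So this part is acyclic.

It remains to show that $X_0=\{\gamma\in V:\gamma_j=b\}$ is acyclic for each $b$ critical at $j$. For $2t\leq n-1$, and as long as the positions exist, put
\[
X_t=\{\gamma\in X_0:\gamma_{j-2}=\gamma_{j-4}=\dots=\gamma_{j-2t}=\ep_0\}.
\]
Suppose that the problem has been reduced to a nonempty $X_t$ on which $\gamma_{j-2t}$ is critical, with $\alpha_{j-2t}$ even if $t\geq1$. The position $i=j-2t-1$ then exists.

If $2t\leq n-2$, the coordinate $\gamma_i$ is not among those fixed. Condition $(\mathrm C_{i+1})$ confines it to $\up\ep_0$ or $\up\ep_1$. By~\ref{critical}(b) and Lemma~\ref{key}, a nonempty fibre in direction $i$ is the whole of this set, unless $i$ is reversed and $\gamma_{i-1}=\ep_0$. So $X_t$ is acyclic if $i$ is not reversed. Assume that $i$ is reversed.

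If $2t\leq n-3$, then~\ref{critical}(c) shows that $X_t\setminus X_{t+1}$ is an up-set of $X_t$, and we have just seen that it is acyclic. The problem is reduced to $X_{t+1}$. If this set is nonempty, then $\gamma_{j-2t-2}$ is critical on it, with even $\alpha$, again by~\ref{critical}(c). In a chain this process must stop, since the first position has no critical element and is not reversed.

In a loop of even length it may reach $2t=n-2$. Then $\gamma_{i-1}=\gamma_j=b$, and $b\neq\ep_0$ by Lemma~\ref{noresonance}. So $X_t$ is acyclic.

In a loop of odd length it cannot reach a nonempty $X_t$ with $2t=n-1$. Indeed, $\gamma_{j+1}$ would be critical with $\alpha_{j+1}$ even. This forces $b=\ep_1$, hence $q_j'<q_j$ and $|\sigma_j|>|\tau_j|$, contrary to~\ref{critical}(b).

\smallskip\noindent\textbf{Third case: neither of the above.}
Some position is reversed. By~\ref{critical}(c), and because we are not in the second case, its predecessor is reversed too. Hence $w$ is a loop and all positions are reversed. On $V$, all coordinates then have nonnegative degree, and those of degree $0$ are critical with $\alpha$ even. Condition $(\mathrm C_i)$ says that $\gamma_{i-1}\neq\ep_0$ whenever $\deg\gamma_i=0$.

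Filter $V$ by the set $K=\{i:\gamma_i=\ep_0\}$. It contains no two consecutive positions, and by Lemma~\ref{noresonance} it does not consist of every second position. So there are two consecutive positions $i-1$ and $i$ outside $K$. The nonempty fibres in direction $i$ equal $\up\ep_1$, and each piece is acyclic.
\end{proof}

\section{Chord factorizations and derived categories of posets}

\begin{paragr}\tit{Negligible words}\label{negl}
Fix a matrix factorization $N$. A word $\sigma$ is \emph{negligible} if $\Hom^\bullet(N,E_\sigma)$ is acyclic. We also allow words in which some positions carry a step instead of a chord. Such a word defines a cube of ordinary words, and we call it negligible if the total complex of the corresponding cube of complexes is acyclic. The functor $\Hom^\bullet(N,-)$ is exact, so Propositions~\ref{squares} and~\ref{degenerate} give the following rules.
\begin{itemize}
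\item[R1] Consider three words which agree outside one position, and which carry there a step, its source and its target. If two of them are negligible, so is the third.
\item[R2] Negligibility depends on a step only through its label. If three corners of a rectangle of chords at one position give negligible words, the other letters being fixed, then so does the fourth.
\item[R3] If a chord is followed by an even step, its left end may be changed without affecting negligibility. If it is followed by an odd step, the same holds for its right end.
\item[R4] A word in which a right step is followed by an odd step is negligible. Hence a chord which follows a right step may be moved along odd steps without affecting negligibility.
\item[R5] A word containing chords as in Proposition~\ref{degenerate} is negligible.
\end{itemize}
\end{paragr}

\noindent\emph{In the next three lemmas and in Proposition~\ref{shift}, we work in one atom $v$ of $w$, whose positions we number from $1$. The chords in the other atoms are fixed and omitted from the notation. We assume that all the words of $P_v$ are negligible.}

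\begin{lemma}\label{adm}
All admissible words are negligible.
\end{lemma}

\begin{proof}
We only have to treat $\sigma^+$ and $\sigma^-$ in a loop of even length. Consider a word with the step $Q_1$ at every second position and special chords at the others. By R4, the special chords may be given either sign without affecting negligibility.

Give them the sign $+$, and represent each $Q_1$ by $\flat\to(0,2)$. We obtain a cube of admissible words. Give them the sign $-$, and represent each $Q_1$ by $(3-2a,1)\to\sharp$. We obtain a second cube of admissible words.

If the steps are at the positions with $s=2$, the first cube has $\sigma^+$ as a vertex, and by (H) all the other vertices of the two cubes lie in $P_v$. So $\sigma^+$ is negligible. If the steps are at the positions with $s=2a-2$, the only vertex outside $P_v$ is the vertex $\sigma^-$ of the second cube. So $\sigma^-$ is negligible.
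\end{proof}

We call a grid word \emph{alternating} if $v$ is a loop of even length and the $p_i$ are alternately $0$ and $3-2a_i$. By (H), a word with some $p_i=-1$ is not alternating.

\begin{lemma}\label{gridwords}
Consider a word whose letters are grid chords or steps $Q_1$, with no step at the first position of a chain. It is negligible, unless possibly it is an alternating grid word.
\end{lemma}

\begin{proof}
We use descending induction on the number of steps. By R4 we may assume that no two steps are consecutive. By the induction hypothesis and R1, the right end of a chord may be changed within the grid without affecting negligibility.

\smallskip\noindent\textbf{Normalization.}
Give each step the sign of the chord before it. Call the word \emph{normal} if every chord after a letter of sign $+$ has $q=2$, every chord after a letter of sign $-$ has $q=1$, and every chord after a step is pure.

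We may assume that the word is normal. Indeed, by R4, the left end of a chord which follows a step may be exchanged between an odd value and the next even value. This affects its sign only when the values are $1-s$ and $2-s$. For the chords of this last kind, choose the value which makes the sign equal to that of the preceding letter. This is done by propagation from a chord which is not of this kind, or by choosing $+$ everywhere if there is none. All signs are now fixed. We adjust the right ends, and then the parity of the left ends of the remaining chords that follow steps.

A normal word all of whose chords are $\flat$ or $\sharp$ contains no step and is alternating. So it suffices to prove that a normal word with a chord other than $\flat$ and $\sharp$ is negligible. Call \emph{defect} a mixed chord whose predecessor is not a special chord. In a normal word the predecessor of a defect is a chord. We argue by induction on the number of defects.

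\smallskip\noindent\textbf{Defects other than $\flat$ and $\sharp$.}
Suppose that there is such a defect at $i$. Let $\tilde p_i=p_i-1$ if $q_i=2$, and $\tilde p_i=p_i+1$ if $q_i=1$. The chord $(\tilde p_i,q_i)$ is a pure grid chord, with the same sign as $\sigma_i$, and it is joined to $\sigma_i$ by an even step. Let $\hat p_{i-1}=q_{i-1}-s_{i-1}$, so that $(\hat p_{i-1},q_{i-1})$ is special. By R1 and R3, it suffices to treat the three words in which the left ends at $i-1$ and $i$ are
\[
(p_{i-1},\tilde p_i),\qquad(\hat p_{i-1},p_i),\qquad(\hat p_{i-1},\tilde p_i).
\]
The first is normal, and the other two become normal after adjusting $q_i$. Each of them contains a pure chord and has no defect at $i$. No defect has been created, since a mixed chord at $i+1$ was already a defect. The induction hypothesis applies.

\smallskip\noindent\textbf{Defects equal to $\flat$ or $\sharp$.}
Suppose now that all defects are of this form. The word contains a pure chord, because a mixed chord other than $\flat$ and $\sharp$ must follow a special one. Represent each step of sign $+$ by $\flat\to(0,2)$, and each step of sign $-$ by $(3-2a,1)\to\sharp$. It suffices to show that the vertices of the resulting cube are negligible. They are grid words with the following properties: A1 holds; all defects are $\flat$ or $\sharp$; some chord is pure; and every chord followed by a mixed chord has the right end prescribed by normality.

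We show that all such words are negligible, again by induction on the number of defects. A word without defects is admissible. Otherwise, since a mixed chord after a defect is a defect, there is a defect $\sigma_i$ which is followed by a pure chord or by nothing. By A1, this pure chord is even if $\sigma_i=\flat$, and odd if $\sigma_i=\sharp$. By R5 we may replace $\sigma_i$ by the even step $(0,0)\to\flat$ or $(2-2a,2)\to\sharp$. By R3 we may then replace $p_{i-1}$ by $q_{i-1}-s_{i-1}$, and by R5 we may put $\sigma_i$ back. (In a loop of length $2$, the chord at $i-1=i+1$ is still pure, with the same parity.) As $\flat$ and $\sharp$ belong to both $G_i^+$ and $G_i^-$, the new word has the same four properties. It has fewer defects.
\end{proof}

\begin{lemma}\label{outer}
Let $\sigma$ be a word of chords with $\sigma_i\in G_i$ for all $i\neq j$. It is negligible in each of the following cases:
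\begin{itemize}
\item[a)] $\sigma_j\in G_j$;
\item[b)] $\sigma_j=(p,p)$ or $(p,p+2a)$, where $p$ is the left end of a chord of $G_j$;
\item[c)] $\sigma_j=(q,q)$ or $(q-2a,q)$, where $q$ is the right end of a chord of $G_j$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j$ has no successor, cases (b) and (c) follow from R5. Otherwise, we move $\sigma_{j+1}$ to an even chord if $\sigma_j$ has length $0$, and to an odd chord if $\sigma_j$ has length $2a$. The final word is negligible by R5, so it suffices that the words containing the steps of this move be negligible.

In case (b) we use odd steps, going up to an even chord or down to an odd one. They stay in $G_{j+1}$. By R3, we may replace $\sigma_j$ in these words by a grid chord with the same left end. Thus case (b) reduces to grid words, in which only the chord at $j+1$ and the right end at $j$ have been changed.

In case (c) we use even steps, going down to an even chord or up to an odd one. By R3, we may replace $\sigma_j$ by a grid chord with the same right end, and in a loop we choose $p_j=-1$. The steps which stay in $G_{j+1}$ give negligible words, by Lemma~\ref{gridwords}. The others are the four \emph{outer} steps
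\[
\begin{aligned}
Q_0&:(0,0)\to\flat,\qquad&P_{2-2a}&:(2-2a,2)\to\sharp,\\
Q_2&:\sharp\to(3-2a,3),\qquad&P_0&:\flat\to(1,1).
\end{aligned}
\]
Those of the first line occur only when going down, and those of the second only when going up. The step $P_0$ occurs only if $p_{j+1}=0$.

We claim that a word with an outer step at a position $i$ having a predecessor, and grid chords elsewhere, is negligible. In a loop we may assume $p_{i-1}=-1$, by R3. The end $\flat$ or $\sharp$ of the step then gives a grid word which is not alternating, so only the other end matters.

For $Q_0$ and $Q_2$, this other end falls under case (b), and the grid words to which it reduces are not alternating. Indeed, in a loop they still have $p_{i-1}=-1$, except for $Q_0$ in a loop of length $2$, where one may have $p_{i-1}=p_i=0$.

For $P_0$ and $P_{2-2a}$, the other end falls under case (c). The reduction above leads from $P_0$ at $i$ to at most one unsettled word, which has $P_{2-2a}$ at $i+1$. It leads from $P_{2-2a}$ at $i$ to at most one unsettled word, which has $P_0$ at $i+1$ in place of a chord with $p=0$. In a chain this process stops at the last position. In a loop it stops because it never creates a chord with $p=0$.

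This proves the claim, and with it case (c). In case (a), only alternating words remain. Since words containing $Q_1$ are negligible, we may assume that some chord is $\flat$. This chord is the source of $P_0$, whose target $(1,1)$ falls under (c). So (a) holds by R1, and (b) follows.
\end{proof}

\begin{prop}\label{shift}
For every $\sigma\in P_v$, the complex $\Hom^\bullet(N(e_1),E_\sigma)$ is acyclic.
\end{prop}

\begin{proof}
The factorization $E_\sigma(-e_1)$ is that of the word obtained by subtracting $(2,2)$ from $\sigma_1$. Keep the other chords fixed, and let $Y$ be the set of chords at position $1$ which give a negligible word. We use Lemma~\ref{outer} and the rectangle rule R2.

In a chain, $Y$ contains $(0,0)$ and the chords $(p,2)$ with $p$ even and $2-2a\leq p\leq0$. The rectangle $\{p,0\}\times\{0,2\}$ shows that it contains $(p,0)$ for these $p$.

In a loop, $Y$ contains $G_1$ and the chords $(0,0)$, $(-1,-1)$, $(2-2a,2)$, $(1-2a,1)$. The rectangle $\{2-2a,0\}\times\{1,2\}$ shows that it contains $(2-2a,1)$, hence all $(p,1)$ with $1-2a\leq p\leq0$. For $1-2a\leq p\leq-2$ and $q\in\{-1,0\}$, the rectangle $\{p,q\}\times\{q,1\}$ then shows that it contains $(p,q)$.

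In both cases $Y$ contains $G_1-(2,2)$.
\end{proof}

\begin{thm}\label{main}
Let $w$ be an invertible polynomial in which the exponents of the loops of even length are at least $3$. There is an equivalence of triangulated categories
\[
D^b(kP_w)\simeq\HMF(w)
\]
which sends the functor represented by $\sigma$ to $E_\sigma$.
\end{thm}

\begin{proof}
By Theorem~\ref{homs}, the $E_\sigma$ with $\sigma\in P_w$ form a strong exceptional collection. Since canonical morphisms compose to canonical morphisms, its endomorphism algebra is the incidence algebra of $P_w$. By~\ref{facts}(c), it remains to show that any $N$ in its left orthogonal is zero.

Applying Proposition~\ref{shift} to each atom, we see that the left orthogonal is stable under twisting by the degree of the first variable of any atom. These degrees generate the finite group $L/\Z\cc$, and $(\cc)=[2]$. So $N(l)$ lies in the left orthogonal for every $l\in L$.

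By Lemma~\ref{outer}(a), applied to one atom after another, the word all of whose chords are $(0,2)$ is negligible for every $N(l)$. It is the last vertex of the cube of words with chords in $\{(0,0),(0,2)\}$, and the other vertices are negligible by R5. Consider the summand $u$ in this cube of factorizations. If some $u_i$ is even, the maps in direction $i$ are identities. If all $u_i$ are odd, we obtain the Koszul complex of $x_1,\dots,x_n$. The cube is therefore a resolution of $k$, up to twist and shift. It follows that $\Hom^\bullet(N,k(l))$ is acyclic for all $l$, and $N=0$ by~\ref{facts}(a).
\end{proof}

\begin{cor}\label{corCY}
Under the same hypothesis, let $(d_1,\dots,d_n;D)$ be the Weight of the transpose of $w$. The poset $P_w$ has $\prod_i(D-d_i)/d_i$ elements, and the Serre functor of $D^b(kP_w)$ satisfies
\[
\Serre^D\simeq\Bigl[\,\sum_i(D-2d_i)\Bigr].
\]
\end{cor}

\begin{proof}
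The first assertion is Proposition~\ref{count}. By~\eqref{eqweight}, we have $D(e_1+\dots+e_n)=(\sum_id_i)\cc$ in $L$. The second assertion now follows from the theorem and~\ref{facts}(b).
\end{proof}

\begin{ex}
The numbers of $2$-stack sortable permutations correspond to the Weights $(3,\dots,m+1;3m+3)$, for which the natural orders tried in~\cite{Ch} fail. For $m=6$, as observed there, this Weight comes from the sum of the chains with exponents $(7,3,3,4)$ and $(3)$. For $m=7$, it comes from the sum of the chains with exponents $(6,4)$, $(8,3)$, $(4)$ and $(3)$. The theorem gives posets with $408$ and $1938$ elements for these two Weights. The case $m=8$ is the first that is not invertible~\cite{Ch}.
\end{ex}

\begin{rem}
Hypothesis (H) cannot be dropped for the poset constructed here. For $w=x_1^2x_2+x_2^2x_1$, the definition in~\ref{defP} gives the disjoint union of two totally ordered sets with two elements each. The derived category of this poset satisfies $\Serre^3\simeq[1]$, whereas $\HMF(w)$ satisfies $\Serre^3\simeq[2]$. In this example the category is of Dynkin type $D_4$, so another poset does model it. We do not know whether such a poset exists for every loop of even length that contains the exponent $2$.
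\end{rem}

\begin{thebibliography}{99}

\bibitem{AT} D.~Aramaki and A.~Takahashi, \emph{Maximally-graded matrix factorizations for an invertible polynomial of chain type}, Adv. Math. \textbf{373} (2020).

\bibitem{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B \textbf{393} (1993), 377--391.

\bibitem{Bo1} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{Bo2} A.~Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. \textbf{3} (2006), 284--286.

\bibitem{Ch} F.~Chapoton, \emph{Posets and fractional Calabi-Yau categories}, arXiv:2303.11656.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{FKK} D.~Favero, D.~Kaplan and T.~L.~Kelly, \emph{Exceptional collections for mirrors of invertible polynomials}, Math. Z. \textbf{304} (2023).

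\bibitem{FK} D.~Favero and T.~L.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, Algebr. Geom. \textbf{5} (2018), 596--649.

\bibitem{FU} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. \textbf{17} (2011), 435--452.

\bibitem{Go} T.~Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to higher Auslander algebras of type~A}, preprint, 2024.

\bibitem{HS} M.~Habermann and J.~Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. \textbf{18} (2020), 1515--1574.

\bibitem{HO} Y.~Hirano and G.~Ouchi, \emph{Derived factorization categories of non-Thom--Sebastiani-type sums of potentials}, Proc. Lond. Math. Soc. \textbf{126} (2023), 1--75.

\bibitem{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 63--102.

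\bibitem{Kl} M.~Kleinau, \emph{Cambrian lattices are fractionally Calabi-Yau via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem{Kr} O.~Kravets, \emph{Categories of singularities of invertible polynomials}, preprint, 2019.

\bibitem{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem{LU} Y.~Lekili and K.~Ueda, \emph{Homological mirror symmetry for Milnor fibers via moduli of $A_\infty$-structures}, J. Topol. \textbf{15} (2022), 1058--1106.

\bibitem{Ro} B.~Rognerud, \emph{The bounded derived categories of the Tamari lattices are fractionally Calabi--Yau}, Adv. Math. \textbf{389} (2021).

\bibitem{TF} \emph{Tamari lattices as Fukaya categories}, arXiv:2612.50606.

\end{thebibliography}

\end{document}
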